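\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textsf{\textbf{The Onset of Intermittency and the Lifetime of Turbulence\\ in Randomly Coupled Map Networks}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Volchenkov, Sequeira, Blanchard and Cosenza observed in simulations that randomly coupled Chat\'e--Manneville maps sustain turbulence within a window of the coupling $\eps$. We prove this for slopes $r$ close to $2$ and locate the onset. If the network is redrawn at each time step, then for every connectivity the critical coupling is asymptotic to $(r-2)^2/4$, and above it the turbulent fraction is asymptotic to $1-(r-2)^2/(4\eps)$. On frozen networks of large connectivity the onset has the same order. For almost every such $r$ these networks relaminarize at strong coupling, and the window stays open however large the connectivity is. On regular expanders with $N$ sites, turbulence lasts for a time exponential in $N$. The last result rests on an inequality for projections of convex sets, which controls the coupled system uniformly in $N$.
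\end{abstract}

\noindent\textbf{Keywords:} \textsl{coupled chaotic maps, random graphs, phase transitions, spatiotemporal intermittency, mixed volumes}

\section{Introduction}

In an extended system with an absorbing laminar state, a chaotic burst may or may not excite its neighbors before it dies. Pomeau \cite{Po} compared this competition with directed percolation. Chat\'e and Manneville \cite{CM} introduced a coupled map lattice (CML) that isolates it, built from a tent map of slope $r>2$ which leaks into a continuum of fixed points. Their model has been studied by simulations and mean-field approximations on regular lattices \cite{HWJ,GS,MHB}, under global coupling \cite{CP}, and on small-world networks \cite{CT}.

Volchenkov, Sequeira, Blanchard and Cosenza \cite{VSBC} placed these maps on random networks in which each site has $k$ inputs. At $r=3$ they found an onset of turbulence at a critical coupling and, for large enough $k$, a return to the laminar state at a second one. They reported that the window between the two closes for $k\ge100$. Their evidence is numerical and is accompanied by a formal thermodynamic analysis.

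Phase transitions have been proved for CML designed to imitate probabilistic cellular automata, by Gielis and MacKay \cite{GM}, Bardet and Keller \cite{BK}, and de Maere \cite{dM}. The weak coupling theory \cite{KL,ETT} requires maps that expand everywhere, and the theory of lattices with holes \cite{BF} does not let a site return from the hole. None of this covers the Chat\'e--Manneville map. Its laminar branch is neutral, the coupling makes that branch contracting, and turbulence survives only because sites return from it. We know of no published proof of sustained turbulence for this map.

In the present article we give such a proof for the map, networks and initial conditions of \cite{VSBC}, with $r$ close to $2$. We also determine the asymptotic critical coupling and order parameter for redrawn networks, and we bound the lifetime of turbulence in finite deterministic networks. Two ideas come from earlier work. The balance between the fluxes into and out of the laminar state was used, with an approximate closure, by Cosenza and Parravano \cite{CP}. The propagation of a product bound over all finite sets of sites follows de Maere's multi-site version \cite{dM} of the Lasota--Yorke inequality \cite{LY}. His mixed derivatives are not suited to a linear coupling, which produces repeated derivatives in one coordinate. We replace them by volumes of projections.

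Section~\ref{sec:def} defines the networks and Sec.~\ref{sec:res} states the results. Section~\ref{sec:geom} gives the facts about random graphs that we need. The projection formalism and the lifetime bound are in Sec.~\ref{sec:proj}. The transitions are analyzed in Sec.~\ref{sec:trans}, and Sec.~\ref{sec:concl} concludes.

\section{The maps and the networks}\label{sec:def}

Write $r=2(1+\delta)$ with $0<\delta\le1/4$. The local phase space is $\X=[0,1+\delta]$, and the local map is
\[
f(x)=\begin{cases} r\min(x,1-x), & 0\le x\le 1,\\ x, & x>1.\end{cases}
\]
A site is \textsl{turbulent} if $x\le1$ and \textsl{laminar} otherwise. The \textsl{height} of a laminar site is $x-1$. For $0<\eps<1$ put $a=1-\eps$. The network evolves by
\begin{equation}\label{cml}
x(t+1)=A_t f(x(t)),\qquad A_t=a\mathbf I+\eps P_t ,
\end{equation}
where $f$ acts on each coordinate and $P_t$ is an $N\times N$ stochastic matrix. The initial values are independent and uniform on $\X$. We write $F_t$ for the fraction of turbulent sites at time $t$.

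In the ensemble $\mathbb G(N,k)$ of \cite{VSBC}, each site $i$ independently chooses $k$ distinct \textsl{inputs} $j\neq i$ uniformly at random, and $P_{ij}=1/k$ for these $j$. In the regular ensemble $\mathbb G_{\rm reg}(N,k)$, the matrix $P$ is the average of $k$ independent uniform permutation matrices. Following \cite{VSBC}, Model A uses one frozen matrix, and Model B draws an independent matrix at each step. In both models the limit
\[
\rho_t=\lim_{N\to\infty}\E F_t
\]
exists and is the same for the two ensembles (Sec.~\ref{sec:local}). The mean turbulent fraction $\langle F\rangle$ of \cite{VSBC} corresponds to the time average of $\rho_t$.

\section{Spatiotemporal intermittency and the turbulent window}\label{sec:res}

The first result locates the onset. Note that $\delta^2=(r-2)^2/4$.

\begin{theorem}\label{th1}
Fix $\lambda>0$, $\lambda\ne1$. There are $\delta_0,C>0$, depending only on $\lambda$, such that the following holds in Model B for $\delta\le\delta_0$, $\eps=\lambda\delta^2$ and every $k\ge1$.
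\begin{itemize}
\item[(a)] If $\lambda<1$, then $\rho_t\to0$ exponentially fast.
\item[(b)] If $\lambda>1$, then $\rho_t\ge1-1/\lambda-C\delta^{1/4}$ for all $t$, and
\[
\left|\rho_t-\left(1-\frac{(r-2)^2}{4\eps}\right)\right|\le C\delta^{1/4}\qquad\text{for all }t\ge C/\delta .
\]
\end{itemize}
\end{theorem}

In case (b), laminar and turbulent sites coexist in positive proportions forever. The formula has a simple reading. A turbulent episode lasts about $1/\delta$ steps and ends at a mean height $\delta/2$. The height then falls by about $\eps\rho/2$ per step, so the laminar episode lasts about $\delta/(\eps\rho)$ steps. Equating the ratio of the two durations to $(1-\rho)/\rho$ gives $1-\rho=\delta^2/\eps$.

The second result concerns finite networks, whose only randomness is the initial condition. Call $P$ a \textsl{$\gamma$-expander} if it is doubly stochastic and
\begin{equation}\label{exp}
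\sum_{i\in L,\ j\notin L}P_{ij}\ge\gamma|L|\qquad\text{whenever }|L|\le N/2 .
\end{equation}
Let $\tau$ be the first time at which $F_t<1/2$.

\begin{theorem}\label{th2}
For every $\gamma\in(0,1]$ there are $K,\eps_0>0$ with the following property. Let $N\ge2$ and let $P_0,P_1,\dots$ be any $\gamma$-expanders. If $\delta,\eps\le\eps_0$ and
\[
q:=K\max\{\delta,\delta^2/\eps\}\le 1/16,
\]
then for all $t\ge0$
\[
\Prob(\tau\le t)\le 4(t+1)2^{-N},\qquad \E F_t\ge1-q-4t\,2^{-N}.
\]
\end{theorem}

Thus at least half of the sites are turbulent at each of the first $2^{N/2}$ steps, except on a set of initial conditions of probability $O(2^{-N/2})$. This applies to global coupling, with $\gamma=1/2$. For each $k\ge2$ it also applies, with $\gamma=1/20$, to a frozen $\mathbb G_{\rm reg}(N,k)$ with probability tending to one.

The third result establishes the window.

\begin{theorem}\label{th3}
The following statements hold in both Model A and Model B.
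\begin{itemize}
\item[(a)] If $0<\lambda<1$, $\delta\le\delta_0(\lambda)$, $\eps=\lambda\delta^2$ and $k\ge k_0(r,\eps)$, then $\rho_t\to0$ exponentially fast.
\item[(b)] There are absolute constants $K,\eps_0>0$ such that, if $\delta\le\eps_0$, $16K\delta^2\le\eps\le\eps_0$ and $k\ge2$, then for all $t$
\[
\rho_t\ge1-K\max\{\delta,\delta^2/\eps\}\ge 15/16 .
\]
\item[(c)] For almost every $\delta\in(0,1/4)$ there is $\eps_1<1$ such that, if $\eps_1<\eps<1$ and $k\ge k_0(r,\eps)$, then $\rho_t\to0$ exponentially fast.
\end{itemize}
\end{theorem}

The interval in (b) does not depend on $k$. The closing of the window seen at $r=3$ in \cite{VSBC} is therefore not a consequence of high connectivity alone. Our results on the turbulent phase need $r$ close to $2$, so they do not test the simulations at $r=3$ themselves.

\section{Geometrical properties of the random networks}\label{sec:geom}

\subsection{The local limit}\label{sec:local}

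Fix $k$ and $t$, and expose, backward in time, the sites on which $x_i(t)$ depends. There are at most $(k+1)^t$ of them. In either ensemble, each newly exposed input is uniform over all but a bounded number of sites. With probability $1-O(1/N)$ no input repeats a site already exposed. On this event the exposed structure is a fixed tree, depending only on the model, and it carries independent initial values. The trajectory of a site therefore converges in total variation to a process
\begin{equation}\label{tree}
X_{t+1}=af(X_t)+\eps Y_t ,
\end{equation}
and $\rho_t=\Prob(X_t\le1)$. The same argument for two sites shows that $F_t\to\rho_t$ in probability.

Disjoint subtrees are independent, so the \textsl{field} $Y_t$ has three properties.
\begin{itemize}
\item[(P1)] $X_0$ is uniform on $\X$ and independent of the sequence $(Y_t)$.
\item[(P2)] $Y_t$ is the average of $k$ independent copies of $f(X_t)$.
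\item[(P3)] In Model B, the variables $X_0,Y_0,Y_1,\dots$ are independent.
\end{itemize}
Put $m_t=\E f(X_t)=\E Y_t$. Since $\E X_{t+1}=m_t$, and $f(x)=x$ on laminar sites,
\begin{equation}\label{mean}
|m_{t+1}-m_t|\le2\rho_{t+1}.
\end{equation}
We also allow $k=\infty$, meaning $Y_t=m_t$, and regard it as a case of Model B.

\subsection{Expansion}\label{sec:expansion}

Friedman's theorem \cite{Fr} states that, for fixed $k\ge2$ and $P$ drawn from $\mathbb G_{\rm reg}(N,k)$, the second largest eigenvalue of $k(P+P^{\top})$ is at most $2\sqrt{2k-1}+o(1)$ with probability tending to one. The second eigenvalue of $(P+P^\top)/2$ is then below $0.9$. Hence, for $|L|\le N/2$,
\[
\sum_{i\in L,\ j\notin L}P_{ij}=\langle 1_L,(\mathbf I-P)1_L\rangle\ge0.1\,|L|\Bigl(1-\frac{|L|}{N}\Bigr)\ge\frac{|L|}{20}.
\]
So $P$ is a $1/20$-expander with probability tending to one.

\section{A projection formalism for coupled maps}\label{sec:proj}

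\subsection{Projections of log-concave functions}

Let $[N]=\{1,\dots,N\}$. For $S\subset[N]$ and a bounded function $g\ge0$ of bounded support in $\mathbb R^N$, define
\[
v_S(g)=\int\sup_{x_S}g(x)\,dx_{S^c}.
\]
For $S=[N]$ this is $\sup g$. If $g$ is the indicator of a set, $v_S(g)$ is the volume of the projection that forgets the coordinates in $S$. The functional $v_S$ is monotone and subadditive. It is additive under cuts in the coordinates outside $S$.

\begin{lemma}\label{lem:proj}
Let $g$ be log-concave.
\begin{itemize}
\item[(i)] If $j\notin S$ and $g$ vanishes unless $x_j$ lies in an interval $I$, then $v_S(g)\le|I|\,v_{S\cup\{j\}}(g)$.
\item[(ii)] Let $i\in S$, let $I_1,I_2\subset I$ be intervals, and write $g^I=g\,1_I(x_i)$. Then $v_S(g^{I_1})+v_S(g^{I_2})-v_S(g^I)$ is at most $v_S(g^{\{1/2\}})$ if $I_1$ and $I_2$ lie on opposite sides of $1/2$. It is at most $d^{-1}v_{S\setminus\{i\}}(g)$ if they are at distance at least $d>0$.
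\item[(iii)] For an invertible matrix $A$,
\[
v_S(g\circ A^{-1})\le|\det A|\sum_{\phi}\ \prod_{i\in S}\bigl|(A^{-1})_{\phi(i)i}\bigr|\ v_{\phi(S)}(g),
\]
where $\phi$ runs over the injections of $S$ into $[N]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate. Since $v_S(g)=\int_0^\infty v_S(1_{\{g>u\}})\,du$, it suffices to prove the rest for the indicator of a convex set $\Gamma$.

(ii) For fixed $x_{S^c}$, the values of $x_i$ that occur in $\Gamma$ form an interval $J$. If $J$ meets both $I_1$ and $I_2$, then $1/2\in J$ in the first case and $|J|\ge d$ in the second. Integrate over $x_{S^c}$ and use $\int|J|\,dx_{S^c}=v_{S\setminus\{i\}}(1_\Gamma)$.

(iii) We may take $\Gamma$ closed. Let $W(\Gamma;y_1,\dots,y_s)$ be the coefficient of $t_1\cdots t_s$ in the polynomial ${\rm vol}(\Gamma+\sum_n t_n[0,y_n])$. It is a positive multiple of a mixed volume, so it is monotone and Minkowski additive in each segment \cite[Sec.~5.1]{Sch}. It vanishes if two segments are parallel. It equals $v_S(1_\Gamma)$ when the $y_n$ are the basis vectors $\mathbf e_i$, $i\in S$. Now
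\[
v_S(1_{A\Gamma})=|\det A|\,W\bigl(\Gamma;(A^{-1}\mathbf e_i)_{i\in S}\bigr),\qquad
[0,A^{-1}\mathbf e_i]\subset\sum_j\,[0,(A^{-1})_{ji}\mathbf e_j].
\]
Expanding in each segment gives the claim, because terms with a repeated index vanish.
\end{proof}

\subsection{Symbolic dynamics and the one-step inequality}

For the rest of this section we assume the hypotheses of Theorem~\ref{th2}. Cut $\X$ into $\X_-=[0,\frac12]$, $\X_+=(\frac12,1]$ and $\X_0=(1,1+\delta]$. The absolute slopes of $f$ on these are $r_\pm=r$ and $r_0=1$. A symbol $\sigma\in\{-,+,0\}^N$ defines the box $\X_\sigma=\prod_j\X_{\sigma_j}$. Call $\sigma$ \textsl{admissible} if it has at most $N/2$ zeros.

The initial conditions with given symbols at times $0,\dots,t-1$ form a convex set, on which $x(t)$ is an invertible affine function of $x(0)$. Hence the law of $x(t)$ on the event $\{\tau\ge t\}$ has a density $\sum_\Gamma c_\Gamma1_\Gamma$, with one convex piece $\Gamma$ for each admissible sequence. Define
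\[
V_t(S;\psi)=\sum_\Gamma c_\Gamma\,v_S(\psi1_\Gamma).
\]

Write $A=A_t$ and $P=P_t$. In one step, $\Gamma$ and an admissible $\sigma$ produce the piece $Af(\Gamma\cap\X_\sigma)$, with coefficient $c_\Gamma/(|\det A|\prod_jr_{\sigma_j})$. Apply Lemma~\ref{lem:proj}(iii), put $U=\phi(S)$, and change variables in the coordinates outside $U$. For log-concave $\psi$ this gives
\begin{equation}\label{step}
V_{t+1}(S;\psi)\le\sum_\phi\prod_{i\in S}\bigl|(A^{-1})_{\phi(i)i}\bigr|
\sum_\Gamma c_\Gamma\sum_{\sigma\ {\rm adm.}}\ \prod_{j\in U}r_{\sigma_j}^{-1}\ v_U\bigl(1_{\Gamma\cap\X_\sigma}\,\psi(Af(x))\bigr).
\end{equation}
Since $P$ is doubly stochastic, the Neumann series gives
\begin{equation}\label{neu}
|(A^{-1})_{ii}|\le1+3\eps,\qquad\sum_{j\ne i}|(A^{-1})_{ji}|\le3\eps .
\end{equation}

\subsection{The product bound and the lifetime}

Set
\[
\kappa=\frac1{1200},\qquad K=\frac{600}{\kappa\gamma},\qquad \mu=\min\{1,\eps/\delta\},\qquad\theta=\mu/\eps .
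\]
Then $\theta\delta\le1$, $\eps=\mu\max\{\eps,\delta\}$ and $q=\delta K/\mu$. Let $d_n=\frac15(2.1)^{-n}$, and let $n_*$ be the last $n$ with $d_n\ge100\eps$. We use the following log-concave test functions and weights, where $B_*=6K/\mu$:
\[
\begin{array}{ll}
h=1_{[1/2-\kappa,\,1/2+\kappa]}, & B(h)=50,\\[2pt]
\ell=e^{\theta(x-1)}1_{\X_0}, & B(\ell)=K/\mu,\\[2pt]
u_n=1_{[d_n,1-d_n]}\ \ (0\le n\le n_*),\quad u_{n_*+1}=1_{\X},\qquad & B(u_n)=\min\{75+5(3/2)^n,\,B_*\}.
\end{array}
\]
We take $\eps_0$ small in terms of $\gamma$. The condition on $q$ implies $\eps\ge\delta^2$, so $B_*\le6K\eps^{-1/2}$. Also $2.1^{n_*+1}>1/(500\eps)$ and $3/2>\sqrt{2.1}$. Therefore $B(u_{n_*+1})=B_*$.

\begin{proposition}\label{prop}
Let $\psi=\prod_{i\in S}\psi_i(x_i)$ be a product of test functions, and let $L=\{i\in S:\psi_i=\ell\}$. If $|L|\le N/2$, then $V_t(S;\psi)\le\prod_{i\in S}B(\psi_i)$ for all $t$.
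\end{proposition}

\begin{proof}
At $t=0$ the left side is at most $\prod\sup\psi_i\le e^{|S|}$. Assume the bound at time $t$. We show that the right side of (\ref{step}) is at most a positive combination of quantities $V_t(S';\psi')$, and then sum their weights.

\textsl{Step 1: pulling back the test functions.} Put $z=f(x)$ and $x'=Az$, so that $|x_i'-z_i|\le2\eps$. We have
\[
\theta(x_i'-1)=\theta a(z_i-1)+\mu((Pz)_i-1).
\]
With $w_j=\sum_{i\in L}P_{ij}\in[0,1]$, it follows that
\begin{equation}\label{pull}
\psi(x')\le\prod_{i\in S}\tilde\psi_i(x_i)\ \prod_{j\in[N]}e^{\mu w_j(z_j-1)},
\end{equation}
where the functions $\tilde\psi_i$ are as follows.
\begin{itemize}
\item For $n\le n_*$, $\tilde u_n=u_{n+1}1_{[0,1]}$. Indeed, $x'_i\le1-d_n$ excludes $x_i>1$, and $(d_n-2\eps)/r\ge d_{n+1}$ when $r\le2.05$. Also $\tilde u_{n_*+1}=1_\X$.
\item $\tilde h$ is the indicator of two intervals in $[\frac15,\frac45]$, one near $\frac14$ and one near $\frac34$, at distance at least $\frac13$.
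\item $\tilde\ell=\ell+3h$. Indeed, a turbulent site with $x_i'>1$ has $|x_i-\frac12|\le\kappa$, and $e^{\theta a(z_i-1)}\le e$.
\end{itemize}
All these functions are at most $3$, and each is log-concave on each of $\X_-,\X_+,\X_0$.

Fix $\phi$. If $\phi(i)\ne i$, replace $\tilde\psi_i$ by $3$. By injectivity, each $j\in U$ now carries either $\tilde\psi_j$, if $\phi(j)=j$, or the function $1_\X$. For $j\in U$, bound the exponential in (\ref{pull}) by $e^{\mu\delta w_j}$. For $j\notin U$, note that $z_j\le1+\delta\le 1+\kappa$ always, and $z_j\le1-\kappa$ where $h+\ell$ vanishes. Hence
\begin{equation}\label{input}
e^{\mu w_j(z_j-1)}\le e^{-\kappa\mu w_j}\bigl[1+3\kappa\mu w_j\,(h+\ell)(x_j)\bigr].
\end{equation}

\textsl{Step 2: the coordinates outside $U$.} Expand the product of (\ref{input}) over $j\notin U$, and fix the set of $j\in U$ with $\sigma_j=0$. These $j$, together with the $j\notin U$ that carry a factor $\ell$, are laminar in $\X_\sigma$. If there are more than $N/2$ of them, the term vanishes for every admissible $\sigma$, and we discard it. In the remaining terms we drop admissibility. They will be the only coordinates carrying $\ell$ at the end, so the induction hypothesis will apply.

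Summing over the symbols outside $U$ removes the cuts in those coordinates, by additivity. By Lemma~\ref{lem:proj}(i), a coordinate $j\notin U$ carrying $h$ or $\ell$ can be added to the projected set at the cost of a factor $2\kappa$ or $\delta$. Its total weight is therefore at most
\begin{equation}\label{gain}
e^{-\kappa\mu w_j}\bigl[1+3\kappa\mu w_j(100\kappa+q)\bigr]\le e^{-\kappa\mu w_j/2},
\end{equation}
because $100\kappa+q\le1/6$.

\textsl{Step 3: the coordinates in $U$.} Sum over their symbols, one coordinate at a time, using Lemma~\ref{lem:proj}(ii) and $1/r\le1/2$. The result is the set of substitution rules
\[
u_n\to\tfrac12(u_{n+1}+h)\quad(n\le n_*),\qquad
u_{n_*+1}\to\tfrac12(u_{n_*+1}+h)+\ell,
\]
\[
h\to\tfrac12(u_0+3\,\varnothing),\qquad \ell\to\ell+3h .
\]
Here $\varnothing$ means that the coordinate leaves the projected set, and it has weight $1$. In each of the first three rules, the weight of the right side is at most $5/6$ of the weight of the left side. In the last rule it is $B(\ell)+150$. An index with $\phi(i)\ne i$ follows the rule for $u_{n_*+1}$ at $\phi(i)$, so it contributes at most $3B_*$.

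\textsl{Step 4: summation.} We have $\sum_jw_j=|L|$. By (\ref{exp}) and $w_j\le1$,
\[
\sum_{j\notin U}w_j\ge\gamma|L|-|U\setminus L|\ge\gamma|L|-|S\setminus L|-\#\{i\in L:\phi(i)\ne i\}.
\]
So the factors (\ref{gain}) and $e^{\mu\delta w_j}$ can be shared among the indices of $S$. Each $i\in L$ receives $e^{\mu\delta-\kappa\gamma\mu/2}$. Each $i\notin L$, and each $i\in L$ with $\phi(i)\ne i$, receives $e^{\kappa/2}$.

Now drop the injectivity of $\phi$. The sum over $\phi$ factorizes, and we apply (\ref{neu}). An index $i\notin L$ contributes at most
\[
e^{\kappa/2}\bigl[(1+3\eps)\tfrac56B(\psi_i)+9\eps B_*\bigr]\le B(\psi_i),
\]
since $\eps B_*=6K\max\{\eps,\delta\}$ is small. An index $i\in L$ contributes at most
\begin{multline*}
e^{\mu\delta-\kappa\gamma\mu/2}\bigl[(1+3\eps)(B(\ell)+150)+10\eps B_*\bigr]\\
\le B(\ell)\exp\Bigl[\mu\Bigl(\delta-\frac{\kappa\gamma}2+\frac{150}K+63\max\{\eps,\delta\}\Bigr)\Bigr].
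\end{multline*}
Since $150/K=\kappa\gamma/4$, this is at most $B(\ell)$ when $\eps_0\le\kappa\gamma/256$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
For $|L|\le N/2$, Lemma~\ref{lem:proj}(i) and Proposition~\ref{prop} give
\[
\Prob\bigl(\tau\ge t,\ x_i(t)>1\text{ for all }i\in L\bigr)\le\delta^{|L|}\,V_t\Bigl(L;\prod_{i\in L}\ell(x_i)\Bigr)\le q^{|L|}.
\]
A union bound over the sets of size $\lfloor N/2\rfloor$ gives $\Prob(\tau=t)\le2^Nq^{\lfloor N/2\rfloor}\le4\cdot2^{-N}$. Summing over times proves the first claim. The case $|L|=1$ then proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}(b)]
Use the regular ensemble and $\gamma=1/20$, with $\eps_0\le1/(16K)$. For fixed $t$, the matrices $P_0,\dots,P_{t-1}$ are all $\gamma$-expanders with probability tending to one. Apply Theorem~\ref{th2} conditionally on them and let $N\to\infty$. By Sec.~\ref{sec:local}, the limit $\rho_t$ is also that of $\mathbb G(N,k)$.
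\end{proof}

\section{Transitions to intermittency and relaminarization}\label{sec:trans}

In Secs.~\ref{sec:dens}--\ref{sec:below} we consider Model B with $1\le k\le\infty$, $\eps=\lambda\delta^2$ and $\delta$ small. Constants and error terms there depend only on $\lambda$. By (P3), we may follow a density under a fixed sequence of future fields and average afterwards.

\subsection{The turbulent and laminar densities}\label{sec:dens}

Let $\alpha_t$ and $\beta_t$ be the restrictions of the density of $X_t$ to $[0,1]$ and to $(1,1+\delta]$. Let $\chi_s$ be the density of $X_s$ on the event that the site is turbulent at time $s-1$ and laminar at time $s$, with $\chi_0=\beta_0$. The opposite change of state is called a \textsl{return}.

We write $\|g\|$ for the total variation of $g$ on $\mathbb R$. For $g\ge0$ of bounded support, $\sup g\le\|g\|$, and restriction to an interval does not increase $\|g\|$. Put
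\[
\omega=\frac2{ra}=1-\delta+O(\delta^2),\qquad Q_t=\int(1-f)_+\,\alpha_t,\qquad D_t=\delta\sum_{s<t}\rho_s .
\]

\begin{lemma}\label{lem:horse}
Fix the fields. Start from a density $g$ on $[0,1]$, and let $g_n$ be the density, after $n$ steps, of the points that have remained turbulent. Then
\[
\sup g_n\le\int g+2^{-n}\|g\|,\qquad \sup g_{n+1}\le\omega\sup g_n .
\]
\end{lemma}

\begin{proof}
The second bound holds because a point has at most two turbulent preimages, and the slope is $ra$.

For the first, extend each map $x\mapsto ra\min(x,1-x)+\eps y$, $y\in\X$, to $\mathbb R$, and put $I=[-2\eps,1+2\eps]$. The endpoints of $I$ are mapped below $I$, and $1/2$ is mapped above $I$. So the points whose first $n$ iterates stay in $I$ form $2^n$ disjoint intervals $J$ of length $|I|(ra)^{-n}$, each mapped affinely onto $I$. Let $z_J(x)\in J$ be the preimage of $x$. Then
\begin{equation}\label{riem}
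g_n(x)\le(ra)^{-n}\sum_Jg(z_J(x)).
\end{equation}
Bound each term by the mean of $g$ on $J$ plus its variation on $J$, and use $ra\ge2$.
\end{proof}

\begin{lemma}\label{lem:flat}
Suppose that $\|\beta_s\|\le\delta^{-6/5}$ for all $s<t$. Then, for all $s\le t$:
\begin{itemize}
\item[(i)] $\|\alpha_s\|\le3\delta^{-6/5}$;
\item[(ii)] both $1-m_s$ and $Q_s$ equal $\rho_s/2+O(\delta^{1/4})$;
\item[(iii)] $\|\chi_{s+1}\|\le3$ and $\chi_{s+1}\le\rho_s+O(\delta^{1/4})$, with equality on $(1,1+\delta-2\eps]$.
\end{itemize}
\end{lemma}

\begin{proof}
We induct on $s$, starting from $\|\alpha_0\|\le2$. Let $n=\lceil\frac32\log_2(1/\delta)\rceil$ and $I_0=[\delta^{1/4},1-\delta^{1/4}]$.

Under the extended maps, a point within $2\eps$ of $\{0,1\}$ stays within $O(\eps r^n)=O(\delta^{1/2})$ of $\{0,1\}$ for $n$ steps. A returning site lands in $(a,1]$. Hence no site that returned in the last $n$ steps lies in $I_0$. Moreover, for $x\in I_0$ all the preimage orbits in (\ref{riem}) stay in $[0,1]$. So on $I_0$, the density $\alpha_s$ equals the average over the fields of the right side of (\ref{riem}) with $g=\alpha_{s-n}$. Its variation on $I_0$ is therefore at most $2^{-n}\|\alpha_{s-n}\|\le3\delta^{3/10}$. If $s<n$, the same argument with $s$ steps shows that $\alpha_s$ is constant on $I_0$.

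By Lemma~\ref{lem:horse}, the sites that were turbulent throughout the last $\min(n,s)$ steps have density at most $2$. A site can return only from a height at most $2\eps$, so the other turbulent sites have total mass at most $2n\eps\delta^{-6/5}$. Thus $\alpha_s$ has mass $O(\delta^{1/4})$ outside $I_0$, and
\[
\alpha_s=\rho_s+O(\delta^{1/4})\quad\text{on }I_0 .
\]
This gives (ii), since $\int_0^1(1-f)$ and $\int_0^1(1-f)_+$ both equal $\frac12+O(\delta)$, and heights are at most $\delta$.

Given $Y_s=y$, the escaping sites have density $(ra)^{-1}[\alpha_s(z)+\alpha_s(1-z)]$ on $(1,a(1+\delta)+\eps y]$, where $z=(x-\eps y)/(ra)=\frac12+O(\delta)$. This gives (iii).

Finally, cutting $\alpha_s$ at $1/2$ adds at most $4$ to its variation. For $s<t$ we obtain
\[
\|\alpha_{s+1}\|\le\tfrac12\|\alpha_s\|+2+a^{-1}\|\beta_s\|\le3\delta^{-6/5}.\qedhere
\]
\end{proof}

While a site is laminar, its height obeys
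\begin{equation}\label{height}
\xi_{u+1}=a\xi_u-\eps(1-Y_u).
\end{equation}
Put $\Delta_{s,t}=\eps\sum_{u=s}^{t-1}(1-Y_u)$. Given the fields, the part of $\chi_s$ that stays laminar until time $t$ is the restriction of $\chi_s$ to an interval. This interval is empty unless $\Delta_{s,t}<\delta$, and it is transported affinely with slope $a^{t-s}$. Under the hypothesis of Lemma~\ref{lem:flat}, therefore,
\begin{equation}\label{beta}
\|\beta_t\|\le3\sum_{s\le t}a^{-(t-s)}\,\Prob(\Delta_{s,t}<\delta),\qquad
\sup\beta_t\le a^{-t}\sum_{s\le t}\sup\chi_s .
\end{equation}

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem~\ref{th1}(b)]
Let $\rho_*=(1-1/\lambda)/2$. Assume inductively that $\rho_s\ge\rho_*$ and $\|\beta_s\|\le\delta^{-6/5}$ for all $s<t$. By Lemma~\ref{lem:flat}, $1-m_s\ge\rho_*/3$ for $s<t$, and
\[
\E\Delta_{s,t}=\frac{\lambda\delta}2(D_t-D_s)+O\bigl(\delta^{9/4}(t-s)\bigr).
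\]
Put $j_0=\lceil6/(\lambda\rho_*\delta)\rceil$.

If $t-s\ge j_0$, then $\E\Delta_{s,t}-\delta\ge\eps\rho_*(t-s)/6$. Hoeffding's inequality gives $\Prob(\Delta_{s,t}<\delta)\le e^{-c(t-s)}$. By (\ref{beta}), $\|\beta_t\|=O(1/\delta)$, which renews the hypothesis on $\beta$. These old escapes contribute a total mass $O(e^{-c/\delta})$ to $\beta_t$, and they satisfy $D_t-D_s\ge2/\lambda$.

If $t-s<j_0$, Kolmogorov's maximal inequality shows that
\[
\max_{s\le u\le t}|\Delta_{s,u}-\E\Delta_{s,u}|\le\delta^{5/4}
\]
except with probability $O(j_0\eps^2\delta^{-5/2})=O(\delta^{1/2})$. By (\ref{height}), $\xi_u=\xi_s-\Delta_{s,u}+O(\delta^2)$, and $\E\Delta_{s,u}$ increases with $u$. So outside the exceptional event, the site stays laminar until time $t$ precisely when $\xi_s$ exceeds a threshold equal to $\frac{\lambda\delta}2(D_t-D_s)+O(\delta^{5/4})$. By Lemma~\ref{lem:flat}(iii), the escapes at time $s\ge1$ contribute the mass
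\[
\delta\rho_{s-1}\Bigl(1-\frac\lambda2(D_t-D_s)\Bigr)_++O(\delta^{5/4}).
\]
The mass of $\chi_0$ is at most $\delta$. Since $\delta\rho_{s-1}=D_s-D_{s-1}$, the sum over $s$ is a Riemann sum, and
\begin{equation}\label{balance}
1-\rho_t=\int_0^{D_t}\Bigl(1-\frac{\lambda v}2\Bigr)_+dv+O(\delta^{1/4}).
\end{equation}
The integral is at most $1/\lambda$, so $\rho_t\ge\rho_*$ and the induction is complete. For $t\ge j_0$ we have $D_t\ge2/\lambda$, and the integral equals $1/\lambda$.
\end{proof}

\subsection{Below the threshold}\label{sec:below}

\begin{proof}[Proof of Theorem~\ref{th1}(a)]
Let $T=\lfloor\delta^{-1}\log^2(1/\delta)\rfloor$. Let $R_t$ be the probability of a return at time $t$, with $R_0=\rho_0$. Given $Y_t$, a laminar site returns if and only if $\xi_t\le\eps(1-Y_t)/a$. By (P2) and Jensen's inequality, $\E(1-Y_t)_+\le Q_t$. Hence
\begin{equation}\label{ret}
R_{t+1}\le\frac\eps a\,Q_t\sup\beta_t .
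\end{equation}

\textsl{Step 1: the total activity is bounded.} By induction, (\ref{beta}) gives $\|\beta_t\|\le4(T+1)\le\delta^{-6/5}$ for $t\le T$. So Lemma~\ref{lem:flat} applies, and (\ref{beta}) also gives $\delta\sup\beta_t\le D_t+O(\delta^{1/5})$. From $\rho_{t+1}=\rho_t-\int\chi_{t+1}+R_{t+1}$ we get
\[
\rho_{t+1}-\rho_t\le\delta\rho_t\Bigl(-1+\frac\lambda2D_t\Bigr)+O(\delta^{6/5}).
\]
Summing,
\[
0\le\rho_t\le1-D_t+\frac\lambda4D_t^2+o(1),\qquad t\le T .
\]
For $D_t\in[2,2+\delta]$ the right side is $\lambda-1+o(1)<0$. The increments of $D_t$ are at most $\delta$. Consequently, for $t\le T$,
\begin{equation}\label{supb}
D_t\le2,\qquad\sup\beta_t\le(2+o(1))/\delta .
\end{equation}

\textsl{Step 2: the turbulent fraction becomes very small.} Split $\alpha_t$ according to the time $s$ at which the current turbulent episode began. The entering density has mass $R_s$ and variation at most $2\delta^{-6/5}$. Let $n_1=\lceil40\log_2(1/\delta)\rceil$. By Lemma~\ref{lem:horse}, at age $j\ge n_1$ this density is at most $\omega^{j-n_1}(R_s+\delta^{38})$. Since $\int_0^1(1-f)_+=1/r$, both $Q_t$ and $\rho_t/2$ are at most
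\begin{equation}\label{renew}
\sum_{j<n_1}R_{t-j}+\frac12\sum_{j\ge n_1}\omega^{j-n_1}(R_{t-j}+\delta^{38}),
\end{equation}
where $R_s=0$ for $s<0$.

By (\ref{ret}) and (\ref{supb}), $R_{t+1}\le(2\lambda+o(1))\delta Q_t$. We thus have a renewal inequality
\[
R_{t+1}\le\sum_{j\ge0} b_jR_{t-j}+O(\delta^{38})
\]
with $b_j\ge0$. For $c=(1-\lambda)/2$, its kernel satisfies
\[
\sum_jb_je^{c\delta(j+1)}=\frac\lambda{1-c}+o(1),\qquad\text{and}\qquad\frac\lambda{1-c}<1 .
\]
Induction gives $R_t\le e^{-c\delta t}+O(\delta^{38})$. Then (\ref{renew}) gives $\rho_t\le\delta^{30}$ for $T/4\le t\le T$.

At these times $\beta_t$ has mass $1-o(1)$ and obeys (\ref{supb}). The mean height is therefore at least $\delta/(4+o(1))$, and $m_t\ge1+\delta/5$.

\textsl{Step 3: extinction.} Call a time $t$ \textsl{quiet} if $\rho_t\le\delta^{30}$ and $m_t\ge1+\delta/6$. Let $n_2=\lceil100/\delta\rceil$. We claim that if $t-n_2,\dots,t$ are all quiet, then
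\begin{equation}\label{decay}
\sup\alpha_{t+1}\le(1-\delta/2)\sup\alpha_t .
\end{equation}
For $k=\infty$ there are no returns, and the claim follows from Lemma~\ref{lem:horse}. Let $k$ be finite.

Write $Y_u-1=H_u-H'_u$, where $H_u$ and $H'_u$ are the averages of $(f-1)_+$ and $(1-f)_+$ over the inputs. At quiet times, $0\le H_u\le\delta$, $\E H_u\ge\delta/6$ and $\E H_u'\le\delta^{30}$. Consider the times $t-n_2\le u<t$. By the inequalities of Hoeffding and Markov, except with probability $\delta^{20}$, the site is laminar at all these times, $\sum H_u\ge8$, and $\sum H'_u\le1$. In that case (\ref{height}) gives $X_t-1\ge\eps(8a^{n_2}-1)>2\eps$. Hence
\[
\Prob(1<X_t\le1+2\eps)\le\delta^{20}.
\]

Next we bound the density of $Y_t$ on $[0,1)$. Let $Z_1,\dots,Z_k$ be the copies of $f(X_t)$ whose average is $Y_t$. If $Y_t<1$, then some $Z_j$ is below $1$, and the sum of the others is below $k$. Each $Z_j$ has density at most $\sup\alpha_t$ on $[0,1)$. So the density of $Y_t$ on $[0,1)$ is at most
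\[
k^2\,\Prob(Z_1+\dots+Z_{k-1}<k)\,\sup\alpha_t\le C\delta^{-4}\sup\alpha_t .
\]
The last inequality is trivial for $k\le24/\delta$. For larger $k$, Hoeffding's inequality bounds the probability by $e^{-c'k\delta^2}$, because $m_t\ge1+\delta/6$.

A return requires both $X_t\le1+2\eps$ and $Y_t<1$, and $X_t$ and $Y_t$ are independent. The returning sites therefore have density at most $C\eps^{-1}\delta^{16}\sup\alpha_t$. The other turbulent sites have density at most $\omega\sup\alpha_t$. This proves (\ref{decay}).

Apply (\ref{decay}) for $T/2\le t<T$. By Lemma~\ref{lem:flat}(i), $\sup\alpha_T\le\delta^{30}$. From then on, (\ref{decay}) and (\ref{mean}) show inductively that every time is quiet and that
\[
\rho_t\le\sup\alpha_t\le\delta^{30}(1-\delta/2)^{t-T}.
\]
Moreover, $m_t$ converges to a limit greater than $1$.
\end{proof}

\subsection{Networks of large connectivity}

In Model A the fields are correlated in time. The next lemma uses only (P1) and (P2), and transfers extinction from $k=\infty$ to both models. A bar denotes quantities for $k=\infty$.

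\begin{lemma}\label{lem:largek}
Fix $r$ and $\eps$. Suppose that $\bar\rho_t\to0$ exponentially, that $\bar m_t\to m_\infty>1$, and that either $ra>2$ or $\eps m_\infty>1$. Then, in both models, $\rho_t\to0$ exponentially for all sufficiently large $k$.
\end{lemma}

\begin{proof}
Let $\nu_t$ be the standard deviation of $f(X_t)$. That of $Y_t$ is $\nu_t/\sqrt k$. For $k\ge4$, the triangle inequality gives
\begin{equation}\label{sd}
\nu_{t+1}\le(1-\eps/2)\nu_t+2\sqrt{\rho_{t+1}} .
\end{equation}
In particular $\bar\nu_t$ decays exponentially.

For fixed $t$, the quantities $\rho_t,\nu_t,m_t$ tend to $\bar\rho_t,\bar\nu_t,\bar m_t$ as $k\to\infty$. Indeed, with a common $X_0$, induction shows that $X_t\to\bar X_t$ in probability. Here we use that $\bar X_t$ has a density, that $f$ is continuous except at $1$, and that the variance of $Y_t$ tends to zero.

Choose $\eta>0$ with $m_\infty-2\eta>1$, and with $\eps(m_\infty-2\eta)>1$ in the second case. Put $p_t=\Prob(Y_t\le m_\infty-2\eta)$. Suppose that $m_t\ge m_\infty-\eta$. The event defining $p_t$ then forces at least $\eta k/4$ of the inputs to lie at or below $m_t-\eta/2$. By Chebyshev's inequality and a union bound,
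\begin{equation}\label{tail}
p_t\le2^k(4\nu_t^2/\eta^2)^{\eta k/4}\le\nu_t^{\eta k/4},
\end{equation}
provided that $\nu_t$ is below a constant depending only on $\eta$.

In the second case, $\rho_t\le p_{t-1}$. In the first case, condition on all the fields. By (P1), $X_s$ has density at most $(\omega+1/a)^s\le3^s$. So the site is turbulent throughout $[s,t]$ with probability at most $3^s\omega^{t-s}$, and $\omega<1$. Otherwise, a site turbulent at time $t$ has returned in between, which requires $Y_u<1$ for some $s\le u<t$. Take $s=\lceil bt\rceil$ with $b\in(0,1/2)$ small. In both cases there are $C,c>0$, independent of $k$, such that for $t\ge2$
\begin{equation}\label{loop}
\rho_t\le Ce^{-ct}+\sum_{bt\le u<t}p_u .
\end{equation}

Choose $0<\zeta<\min\{\eps/4,c/5\}$ so that $\bar\rho_t=o(e^{-4\zeta t})$ and $\bar\nu_t=o(e^{-\zeta t})$, and then choose $t_0$ large. We claim that for large $k$ and all $t\ge t_0$,
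\[
\rho_t\le e^{-4\zeta t},\qquad\nu_t\le e^{-\zeta t},\qquad m_t\ge m_\infty-\eta .
\]
For $t_0\le t\le t_0/b$ this follows from convergence as $k\to\infty$, which also gives $m_{t_0}\ge m_\infty-\eta/2$. For larger $t$ we use induction. By (\ref{tail}) and (\ref{loop}),
\[
\rho_t\le Ce^{-ct}+te^{-\zeta b\eta kt/4}\le e^{-4\zeta t}
\]
once $k\ge20/(b\eta)$. The bound on $\nu_t$ then follows from (\ref{sd}), and the bound on $m_t$ from (\ref{mean}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}(a)]
Here $ra>2$. Section~\ref{sec:below} with $k=\infty$ supplies the other hypotheses of Lemma~\ref{lem:largek}.
\end{proof}

\subsection{Relaminarization at strong coupling}

\begin{proof}[Proof of Theorem~\ref{th3}(c)]
Let $z_n=f^n(m_0)$. Direct computation gives
\[
z_0=\frac{1+3\delta+\delta^2}{2(1+\delta)},\qquad z_1=1-\delta-\delta^2,\qquad z_2=2\delta(1+\delta)^2 .
\]
We first show that this orbit becomes laminar for almost every $\delta$. Let a prime denote $d/d\delta$. We have $z_2'\ge2$. As long as the orbit is turbulent, $|z_{n+1}'|\ge r|z_n'|-1$ on each smooth branch. Hence $|z_n'|-1\ge r^{n-2}$.

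Fix $\delta_1>0$. By induction, the set of $\delta\in[\delta_1,1/4]$ with $z_2,\dots,z_n\le1$ is a union of at most $2^{n-2}$ intervals, on each of which $z_n$ is smooth and monotone. Its measure is at most $(1+\delta_1)^{-(n-2)}$, which tends to zero.

Now fix $\delta$ for which the orbit escapes, and let $n$ be the first index with $z_n>1$. No earlier $z_j$ equals $1$, because $f(1)=f(0)=0$. So $f$ is continuous at each $z_j$. As $\eps\to1$, it follows by induction that $\bar X_{j+1}\to z_j$ uniformly in $X_0$, for $j\le n$.

For $\eps$ close to $1$ we therefore have $\bar X_{n+1}\ge(1+z_n)/2$ surely. From that time on, $\bar\rho_t=0$ and $\bar m_t$ is a constant $m_\infty\ge(1+z_n)/2$. Thus $\eps m_\infty>1$ for $\eps$ close to $1$, and Lemma~\ref{lem:largek} applies.
\end{proof}

\section{Conclusion}\label{sec:concl}

For almost every slope close to $2$ and all large connectivities, we have proved that randomly coupled Chat\'e--Manneville maps are laminar at weak coupling, turbulent at intermediate coupling, and laminar again at strong coupling. On redrawn networks, for every $k$, the onset is at $\eps\sim(r-2)^2/4$, and in the scaling limit the order parameter is $\bigl(1-(r-2)^2/4\eps\bigr)_+$. On regular expanders, turbulence survives for a time exponential in the size of the network.

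Several questions remain. For frozen networks of large connectivity we have located the onset only up to a constant factor, and we have not proved a laminar phase on frozen networks of small connectivity. The laminar statements take $N\to\infty$ before $t\to\infty$. The lifetime bound assumes a doubly stochastic coupling, so it reaches $\mathbb G(N,k)$ only through the limit $\rho_t$. Finally, the order of the transitions at fixed $r$, and the collective oscillations found at $r=3$ in \cite{VSBC}, lie beyond the present estimates.

\begin{thebibliography}{99}
\bibitem{VSBC} D. Volchenkov, S. Sequeira, Ph. Blanchard and M.G. Cosenza, Transitions to intermittency and collective behavior in randomly coupled map networks, arXiv:nlin/0104030.
\bibitem{Po} Y. Pomeau, Physica D \textbf{23} (1986) 3.
\bibitem{CM} H. Chat\'e and P. Manneville, Physica D \textbf{32} (1988) 409.
\bibitem{HWJ} J.M. Houlrik, I. Webman and M.H. Jensen, Phys. Rev. A \textbf{41} (1990) 4210.
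\bibitem{GS} P. Grassberger and T. Schreiber, Physica D \textbf{50} (1991) 177.
\bibitem{MHB} R. Mikkelsen, M. van Hecke and T. Bohr, Phys. Rev. E \textbf{67} (2003) 046207.
\bibitem{CP} M.G. Cosenza and A. Parravano, Turbulence in globally coupled maps, Phys. Rev. E \textbf{53} (1996) 6032; arXiv:chao-dyn/9603004.
\bibitem{CT} M.G. Cosenza and K. Tucci, Phys. Rev. E \textbf{65} (2002) 036223.
\bibitem{GM} G. Gielis and R.S. MacKay, Nonlinearity \textbf{13} (2000) 867.
\bibitem{BK} J.-B. Bardet and G. Keller, Nonlinearity \textbf{19} (2006) 2193; arXiv:math/0605501.
\bibitem{dM} A. de Maere, Phase transition and correlation decay in coupled map lattices, Commun. Math. Phys. \textbf{297} (2010) 229; arXiv:0906.3017.
\bibitem{KL} G. Keller and C. Liverani, Commun. Math. Phys. \textbf{262} (2006) 33.
\bibitem{ETT} S. Ekstroem, M. Tanzi and G. Tenaglia, Uniformly expanding coupled maps: self-consistent transfer operators and propagation of chaos, arXiv:2209.13571.
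\bibitem{BF} J.-B. Bardet and B. Fernandez, Extensive escape rate in lattices of weakly coupled expanding maps with holes, arXiv:1006.5528.
\bibitem{LY} A. Lasota and J.A. Yorke, Trans. Amer. Math. Soc. \textbf{186} (1973) 481.
\bibitem{Fr} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, Mem. Amer. Math. Soc. \textbf{195} (2008), no.~910.
\bibitem{Sch} R. Schneider, \textsl{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\end{thebibliography}

\end{document}
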